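\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Heis}{\mathcal{H}}
\newcommand{\Cob}{3\mathrm{Cob}}
\newcommand{\CobL}{3\mathrm{Cob}^{\mathrm{LC}}}
\newcommand{\CobI}{3\mathrm{Cob}^{\mathrm{iso}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gs}{\mathfrak{g}}

\begin{document}

\title{Schr\"odinger TQFTs for an arbitrary quantum parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We let 3-cobordisms act on Schr\"odinger representations of Heisenberg groups for any value of the quantum parameter $q$. The action is given by a closed formula, has no anomaly and never vanishes. It extends the Schr\"odinger TQFT of Andreev, Beliakova and Blanchet to all cobordisms, to all roots of unity, and to generic $q$. At roots of unity of odd order it computes the abelian TQFT of every cobordism up to an explicit scalar. At even order their theorem needs a correction, and we find the least dimension in which it can be repaired. We also determine exactly for which $q$ the state spaces can be irreducible.

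Finally, we show that no TQFT induces the action of the mapping class group on the Schr\"odinger representation that comes from surface braid groups. This answers a problem of the same authors in the negative.
\end{abstract}

\maketitle

\section{Introduction}

The Topological Quantum Field Theories (TQFTs) that grew out of the Jones polynomial are built from representation theory at roots of unity \cite{Tu,BHMV}. Two questions have accompanied them from the start: what they mean in classical topology, and what remains of them when the quantum parameter is generic.

For links, Lawrence \cite{La} and Bigelow \cite{Bi} answered the first question by using twisted homology of configurations in a punctured disc. Blanchet, Palmer and Shaukat \cite{BPS1} carried this approach to a surface $\Sigma$ of genus $g$ with one boundary component. Their local coefficients are representations of the Heisenberg group $\Heis(\Sigma)=\Z\times H_1(\Sigma,\Z)$, with product $(k,x)(l,y)=(k+l+x.y,x+y)$, where $x.y$ is the intersection number. With Schr\"odinger representations as coefficients, De Renzi and Martel \cite{dRM} recovered the mapping class group representations of the small quantum $\mathfrak{sl}_2$.

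Let $\Cob$ be the Crane--Yetter category. Its objects are compact connected oriented surfaces with one parametrized boundary circle, its morphisms are connected oriented cobordisms, and its monoidal product is the boundary connected sum $\natural$. Andreev, Beliakova and Blanchet \cite{ABB} considered the category $\CobL$ of surfaces with an integral Lagrangian, and of cobordisms that carry one Lagrangian to the other. Their main theorem states that this category acts on finite dimensional Schr\"odinger representations, preserving the canonical generators, when $q$ is a root of unity of order $p\geq3$ with $p\not\equiv2\pmod4$. They name TQFTs at generic $q$ as a long term goal. More recently, Andreev \cite{An} defined a projective action of elementary cobordisms on Schr\"odinger local systems at roots of unity, and derived from it a homological model of the projective Kerler--Lyubashenko TQFT.

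Here we remove the restrictions on $q$ and on the cobordism, and we determine how far irreducibility of the state spaces can be kept.

Fix nonzero commutative rings $R$ and $\Bbbk$, and a homomorphism $r\mapsto q^r$ from $(R,+)$ to $\Bbbk^\times$. We write $\Z_p=\Z/p\Z$. The cases of interest are:
\begin{itemize}
\item \emph{cyclic}: $R=\Z_p$, $\Bbbk=\C$, and $q$ is a root of unity of any order $p\geq2$;
\item \emph{integral}: $R=\Z$, and $\Bbbk=\Z[q^{\pm1}]$, or $\Bbbk=\C$ with any $q\in\C^*$;
\item \emph{rational}: $R=\Q$, $\Bbbk=\C$, and $q^r=e^{hr}$ with any complex $h\neq0$.
\end{itemize}
Let $A(\Sigma)$ be the $\Bbbk$-algebra with basis $e_x$, $x\in H_1(\Sigma,R)$, and product
\[ e_xe_y=q^{x.y}e_{x+y}. \]
Its modules are the representations of the Heisenberg group $R\times H_1(\Sigma,R)$ in which $(r,0)$ acts by $q^r$. A submodule $L\subset H_1(\Sigma,R)$ is \emph{isotropic} if $L\subset L^\perp$ and \emph{Lagrangian} if $L=L^\perp$. It need not be free. For isotropic $L$, the \emph{Schr\"odinger module} $W_q(L)$ is generated by a vector $\one$ subject to $e_l\one=\one$ for $l\in L$. We put $b_x=e_x\one$.

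For a cobordism $C:\Sigma_-\to\Sigma_+$, with inclusions $i_\pm:\Sigma_\pm\to C$, set
\begin{align*}
L_C&=\{(x,y)\in H_1(\Sigma_-,R)\oplus H_1(\Sigma_+,R)\mid i_-x=i_+y\},\\
D_C&=\{x\mid (x,y)\in L_C\text{ for some }y\},\\
L_C.L_-&=\{y\mid (x,y)\in L_C\text{ for some }x\in L_-\}.
\end{align*}
Up to the sign of $x$, the module $L_C$ is the kernel of $H_1(\partial C,R)\to H_1(C,R)$. Its Schr\"odinger module $W_q(L_C)$ is the $(A(\Sigma_+),A(\Sigma_-))$-bimodule generated by $\one$ with relations $e_y\one=\one e_x$ for $(x,y)\in L_C$.

Let $\CobI_R$ be the category of pairs $(\Sigma,L)$ with $L$ isotropic, and of cobordisms with $L_+=L_C.L_-$. Let $\CobL_R$ be its full subcategory where $L$ is Lagrangian, so that $\CobL=\CobL_\Z$. Extension of scalars gives a functor $\CobL\to\CobL_R$. For $R=\Q$ or $\Z_p$, the module $L_C.L_-$ is Lagrangian whenever $L_-$ is, so every cobordism acts on every object of $\CobL_R$ with the right underlying surface.

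We can now state our results.

\begin{theorem}\label{thm:main}
Let $R$, $\Bbbk$ and $q$ be arbitrary. Let $C:\Sigma_-\to\Sigma_+$ be any cobordism, let $L_-$ be isotropic and put $L_+=L_C.L_-$.
\begin{enumerate}
\item There is a unique linear map $F_C:W_q(L_-)\to W_q(L_+)$ with
\[
F_C(b_x)=\begin{cases} b_y&\text{if }(x,y)\in L_C,\\ 0&\text{if }x\notin L_-+D_C.\end{cases}
\]
These maps define a monoidal functor $F:\CobI_R\to\mathrm{Mod}_\Bbbk$.
\item There is a split surjection of $A(\Sigma_+)$-modules
\[ \psi_C:W_q(L_C)\otimes_{A(\Sigma_-)}W_q(L_-)\to W_q(L_+) \]
such that $F_C(w)=\psi_C(\one\otimes w)$. It sends $\one\otimes\one$ to $\one$.
\item Let $L_-$ be Lagrangian. In the rational case, and in the cyclic case with $p$ odd, the modules $W_q(L_\pm)$ are irreducible and $\psi_C$ is an isomorphism.
\end{enumerate}
\end{theorem}

For odd $p$, restriction to $\CobL$ gives the functor of \cite[Theorem 1]{ABB}, with $L_C$ computed modulo $p$. For even $p$ our modules have dimension $p^g$, whereas those of \cite{ABB} have dimension $(p/2)^g$. This change is forced: for $4\mid p$, Theorems 1 and 2 of \cite{ABB} do not hold as stated (Section \ref{ss:even}), and Theorem \ref{thm:sharp} below shows that $p^g$ is optimal.

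In the rational case the whole statement of \cite[Theorem 1]{ABB} holds, with infinite dimensional modules, for every $q\in\C^*$ and every cobordism. Summing over Lagrangians removes them from the category altogether.

\begin{corollary}\label{cor:sum}
In the rational and cyclic cases, $F$ induces a lax monoidal functor $V:\Cob\to\mathrm{Vect}_\C$ with
\[ V(\Sigma)=\bigoplus_{L\text{ Lagrangian}}W_q(L). \]
It is nonzero on every cobordism. In particular, the full mapping class group acts linearly on $V(\Sigma)$.
\end{corollary}

Next we compare $F$ with the abelian TQFT $Z$ at a root of unity of odd order $p\geq3$. Put $\eta=p^{-1/2}=Z(S^3)$. Given integral Lagrangians $L_\pm$, let $\check C$ be the closed manifold obtained by filling in $C$ with handlebodies whose meridians span $L_\pm$. Let $g_+$ be the genus of $\Sigma_+$. We use the same letter for an integral Lagrangian and for its extension of scalars.

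\begin{theorem}\label{thm:compare}
Let $C$ be any cobordism and let $L_\pm$ be integral Lagrangians.
\begin{enumerate}
\item Let $p$ be odd, and compute $L'=L_C.L_-$ over $\Z_p$. Then $Z(\check C)\neq0$ and
\[ Z(C)=\eta^{g_+-1}Z(\check C)\;T\circ F_C, \]
where $T:W_q(L')\to W_q(L_+)$ is the module isomorphism with $T(\one)=\sum_{y\in L'/(L'\cap L_+)}b_y$. If $C$ is in $\CobL$, then $T$ is the identity.
\item Suppose that $L_+=L_C.L_-$ over $\Q$, and let $x\in H_1(\Sigma_-,\Z)$. There is an even integer $N>0$ such that, in the rational case, $F_C(b_x)$ is either $0$ or $q^kb_y$ with $k$ and $y$ defined over $\Z[1/N]$ and independent of $h$. At every root of unity of order $p>1$ prime to $N$, the vector $Z(C)b_x$ is $\eta^{g_+-1}Z(\check C)$ times the same expression, with $k$ and $y$ reduced modulo $p$.
\end{enumerate}
\end{theorem}

Thus the rational theory interpolates the normalized abelian TQFTs. For example, take a genus one surface with basis $m,l$, where $m.l=1$ and $L_-$ is spanned by $m$. A 2-handle along $\alpha m+\beta l$, with $\beta\neq0$, acts by $b_{kl}\mapsto q^{-\alpha k^2/\beta}$. This is the Laplace transform familiar from unified quantum invariants \cite{BBL}.

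One would like to keep the irreducible modules of the \emph{integral} Heisenberg group for all $q$ and all cobordisms. Our third result says exactly when this is possible. Fix $q\in\C^*$ and consider the functors
\[ \CobL\longrightarrow\CobL_\Q\longrightarrow\Cob . \]
The first one is the identity on objects, once integral and rational Lagrangians are identified. A linear map $G_C$ from an $A(\Sigma_-)$-module to an $A(\Sigma_+)$-module is an \emph{intertwiner} if
\[ G_Ce_x=e_yG_C\qquad\text{for all }(x,y)\in L_C. \]
A \emph{Schr\"odinger functor} on one of the three categories is a functor $G$ to $\mathrm{Vect}_\C$ whose values are $A(\Sigma)$-modules, with $G(D^2)=\C$, and such that every $G_C$ is a nonzero intertwiner. Here $A(\Sigma)$ and $L_C$ are taken over $\Z$. Any functor of the form given in \cite[Theorem 1]{ABB} has these properties. We call $G$ \emph{irreducible} if all its values are. We call it \emph{monoidal} if it is so through isomorphisms of modules over $A(\Sigma)\otimes A(\Sigma')=A(\Sigma\natural\Sigma')$.

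\begin{theorem}\label{thm:sharp}
Let $q\in\C^*$ have order $p\in\{2,3,\dots,\infty\}$.
\begin{enumerate}
\item Every Schr\"odinger functor on $\CobL$ has $\dim G(\Sigma,L)\geq p^g$ in genus $g\geq1$. The functor $F$ attains this bound.
\item An irreducible Schr\"odinger functor exists
\begin{itemize}
\item on $\CobL$ if and only if $p$ is odd or infinite;
\item on $\CobL_\Q$ if and only if $p$ is finite and odd;
\item on $\Cob$ if and only if $p$ is finite and $p\equiv1\pmod4$.
\end{itemize}
\item A monoidal Schr\"odinger functor exists on $\Cob$ if and only if $p$ is finite. If $p=\infty$, every Schr\"odinger functor on $\Cob$ satisfies $G(\Sigma)\supset\bigoplus_LW_q(L)$, the sum being over all Lagrangians.
\end{enumerate}
If Schr\"odinger functors on $\Cob$ are defined with rational coefficients instead, then for every $h\neq0$ they all satisfy this inclusion, and none is monoidal.
\end{theorem}

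So in the rational case the state spaces of Corollary \ref{cor:sum} are as small as possible, and the word ``lax'' cannot be removed.

Finally, for odd $p$ the surface braid groups give a second projective action $\mathcal S_\Heis$ of the mapping class group on $W_q(L)$, recalled in Section \ref{sec:local}. Problem 7 of \cite{ABB} asks for a TQFT on $\CobL$ that induces it. There is none.

\begin{theorem}\label{thm:problem}
Let $p\geq3$ be odd. There is no functor $G:\CobL\to\mathrm{Vect}_\C$, even up to nonzero scalars, such that $G(\Sigma,L)=W_q(L)$ and the mapping cylinder of each $f$ preserving $L$ acts by a nonzero multiple of $\mathcal S_\Heis(f)$.
\end{theorem}

Several ingredients are classical. The algebra $A(\Sigma)$ and its modules appear in $U(1)$ skein theory \cite{Pr,GU}. Abelian TQFTs go back to \cite{MOO}; see \cite{GeH,Ga} for their relations with theta functions and Chern--Simons theory. Operators attached up to a scalar to Lagrangian data belong to the theory of the Weil representation \cite{LV}. Over finite fields, Gurevich and Hadani \cite{GH} fix the scalars by orienting the Lagrangians. The idea of fixing them by $\one\otimes\one\mapsto\one$ is due to \cite{ABB}. In Theorem \ref{thm:sharp}, the examples on $\CobL_\Q$ and $\Cob$ are known TQFTs, and the obstruction for $p\equiv3\pmod4$ is the usual framing anomaly.

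We note two limits. Our generic theories are abelian: $F_C$ depends only on $L_C$ and $L_-$, so they are not the non-abelian theories expected from physics. Also, for $4\mid p$ we do not express $Z$ through $F$; Section \ref{ss:even} only shows that rescaling a map that preserves $\one$ cannot do it.

Section \ref{sec:abelian} collects what we need about Schr\"odinger modules and abelian TQFTs, and gives the counterexample at even order. Theorems \ref{thm:main}, \ref{thm:compare} and \ref{thm:sharp} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:problem} in Section \ref{sec:local}. The Appendix proves a lemma on Lagrangian correspondences. References to \cite{ABB} follow the arXiv version.

\section{Abelian TQFTs}\label{sec:abelian}

\subsection{Algebraic approach}
The elements $e_l$, $l\in L$, span a copy of the group algebra of $L$, over which $A(\Sigma)$ is free. Hence $W_q(L)$ is a direct sum of free $\Bbbk$-modules of rank one, indexed by the cosets $x+L$. The vector $b_x$ generates the summand of its coset, and
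\begin{equation}\label{eq:basic}
b_x=q^{x.l}\,b_{x+l},\qquad e_lb_x=q^{2l.x}\,b_x\qquad(l\in L).
\end{equation}
A Lagrangian over $\Z_p$ has $p^g$ elements, so in the cyclic case its Schr\"odinger module has dimension $p^g$.

We will use the condition
\begin{equation}\label{eq:nondeg}
\Bbbk=\C,\text{ and }r\mapsto q^{2r}\text{ is nontrivial on every nonzero ideal of }R.
\end{equation}
It holds in the rational case, in the cyclic case for odd $p$, and in the integral case for $q\in\C^*$ of infinite order.

\begin{lemma}\label{lem:irr}
Assume \eqref{eq:nondeg} and let $L$ be Lagrangian. Then $W_q(L)$ is irreducible, and its vectors fixed by $L$ are the multiples of $\one$.
\end{lemma}

\begin{proof}
If $x\notin L=L^\perp$, then $\{l.x\mid l\in L\}$ is a nonzero ideal. By \eqref{eq:basic}, the operators $e_l$ therefore act on the lines $\C b_x$ by pairwise distinct characters. So a nonzero submodule contains some $b_x$, and hence contains $\one$.
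\end{proof}

The presentation of $W_q(L_C)$ gives the following universal property. For modules $U_\pm$ over $A(\Sigma_\pm)$, the assignment $\psi\mapsto\psi(\one\otimes\,\cdot\,)$ is a bijection
\begin{equation}\label{eq:univ}
\mathrm{Hom}_{A(\Sigma_+)}\bigl(W_q(L_C)\otimes_{A(\Sigma_-)}U_-,\,U_+\bigr)\cong\{\text{intertwiners }U_-\to U_+\}.
\end{equation}

\subsection{Skein approach}\label{ss:skein}
Let $q$ have odd order $p\geq3$. The Gauss sum $\gs=\sum_{k\in\Z_p}q^{k^2}$ satisfies $\gs^2=(-1)^{(p-1)/2}p$. Put $\kappa=\eta\gs$. We cap off surfaces with a disc, and use the following properties of the abelian TQFT. See \cite[Ch.~IV]{Tu} and \cite{BHMV} for the general construction, and \cite[Sections 2 and 3]{ABB} for this example.
\begin{enumerate}
\item[(Z1)] $Z$ assigns a vector space to a surface with an integral Lagrangian, and a linear map to any cobordism containing a framed oriented link. This map is invariant under isotopy of the link and under erasing a split $0$-framed unknot.
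\item[(Z2)] $Z$ respects composition up to a power of $\kappa$. The exponent is a Maslov index, which vanishes for composable morphisms of $\CobL_\Q$.
\item[(Z3)] The space of $(\Sigma,L)$ is the cyclic Schr\"odinger module $W_q(L)$. A simple closed curve $\gamma\subset\Sigma\times I$ with the surface framing acts by $e_{[\gamma]}$. The coefficient of $\one$ in $Z(C)\one$ is $\eta^{g_+-1}Z(\check C)$.
\item[(Z4)] The construction works with either square root of $1/p$ in place of $\eta$. If $p\equiv1\pmod4$, the choice $1/\gs$ makes $\kappa=1$.
\end{enumerate}

\subsection{Lagrangian correspondences}
The next lemma is standard over a field. We prove it in the Appendix for the rings we need.

\begin{lemma}\label{lem:corr}
Let $R$ be any commutative ring.
\begin{enumerate}
\item[(a)] For $\alpha\in H^1(C,R)$, define $\alpha_\pm\in H_1(\Sigma_\pm,R)$ by $\alpha(i_\pm z)=\alpha_\pm.z$. The pairs $(\alpha_-,\alpha_+)$ are exactly the elements of $L_C$. Moreover, $x.x'=y.y'$ for all $(x,y),(x',y')\in L_C$.
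\item[(b)] We have $(x,z)\in L_{C'\circ C}$ if and only if $(x,y)\in L_C$ and $(y,z)\in L_{C'}$ for some $y$. Also, $L_{C\natural C'}=L_C\oplus L_{C'}$.
\item[(c)] Let $R=\Q$ or $\Z_p$. Then $U^{\perp\perp}=U$ for every submodule $U\subset H_1(\Sigma,R)$, we have $D_C^\perp=\{k\mid(k,0)\in L_C\}$, and $L_C.L_-$ is Lagrangian whenever $L_-$ is.
\end{enumerate}
\end{lemma}

By (a) and (b), $L_C.L_-$ is isotropic whenever $L_-$ is, and $\CobI_R$ is a monoidal category. If $C$ is in $\CobL$, then $L_C.L_-$ computed over $R$ is isotropic and contains the Lagrangian $L_+\otimes R$, so it equals $L_+\otimes R$. This gives the functor $\CobL\to\CobL_R$.

\subsection{Roots of unity of even order}\label{ss:even}
Let $4\mid p$ and $p'=p/2$. In \cite{ABB} the Heisenberg group is divided by the elements $(pk,p'x)$. Take a genus one surface with $L_-=\Z m$, and attach a 2-handle along $\gamma=m+p'l$. The resulting cobordism $C$ to the disc is in $\CobL$. We have
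\[ (0,\gamma)=(p',0)(0,p'l)(0,m). \]
So in the modules of \cite{ABB}, the element $(0,\gamma)$ acts on $\one\in W_q(L_-)$ by $q^{p'}=-1$, while it fixes $\one\in W_q(L_C)$. Hence $\one\otimes\one=0$, and no linear map sends it to $\one$. The proof in \cite{ABB} uses the equality $q^{a^2\beta}=1$, which fails here, where $a=1$ and $\beta=p'$.

The same cobordism contradicts \cite[Theorem 2]{ABB}. The map $Z(C)$ is nonzero because $C$ has a right inverse. But $Z(C)\one$ and $Z(\check C)$ are multiples of $\sum_{k=0}^{p'-1}(-1)^k=0$.

\section{Proofs}\label{sec:proofs}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
(1) Each coset of $L_-$ either meets $D_C$ or is disjoint from $L_-+D_C$, which gives uniqueness. For existence, let $(x,y)$ and $(x+l,y+l')$ be in $L_C$, with $l\in L_-$. Then $(l,l')\in L_C$, so $l'\in L_+$, and $x.l=y.l'$ by Lemma \ref{lem:corr}(a). By \eqref{eq:basic},
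\[ b_x=q^{x.l}b_{x+l}\qquad\text{and}\qquad b_y=q^{x.l}b_{y+l'}. \]
So the prescriptions for two representatives of a coset agree, and $F_C$ is well defined.

The identity cobordism acts as the identity. Consider morphisms
\[ (\Sigma_0,L_0)\xrightarrow{\ C\ }(\Sigma_1,L_1)\xrightarrow{\ C'\ }(\Sigma_2,L_2). \]
If $(x,z)\in L_{C'\circ C}$, then Lemma \ref{lem:corr}(b) shows that $F_{C'}F_C$ and $F_{C'\circ C}$ both send $b_x$ to $b_z$. It remains to show that $F_{C'}F_C(b_x)\neq0$ implies $x\in L_0+D_{C'\circ C}$. Changing $x$ within its coset, we may assume that $(x,y)\in L_C$. Since $F_{C'}(b_y)\neq0$, we have $y+l\in D_{C'}$ for some $l\in L_1$. Since $L_1=L_C.L_0$, there is $k\in L_0$ with $(k,l)\in L_C$. Then $(x+k,y+l)\in L_C$, so $x+k\in D_{C'\circ C}$, as required.

The map $b_x\otimes b_{x'}\mapsto b_{(x,x')}$ is an associative and unital isomorphism $W_q(L)\otimes W_q(L')\to W_q(L\oplus L')$. By Lemma \ref{lem:corr}(b), it identifies $F_C\otimes F_{C'}$ with $F_{C\natural C'}$. Hence $F$ is monoidal.

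(2) Let $(x',y')\in L_C$. For $(x,y)\in L_C$ we have
\[ F_C(e_{x'}b_x)=q^{x'.x}b_{y'+y}=q^{y'.y}b_{y'+y}=e_{y'}F_C(b_x). \]
If $x\notin L_-+D_C$, then $x'+x\notin L_-+D_C$, and the two outer terms vanish. So $F_C$ is an intertwiner, and \eqref{eq:univ} provides $\psi_C$.

For $y\in L_+$, choose $x\in L_-$ with $(x,y)\in L_C$. Then $e_y(\one\otimes\one)=\one\otimes e_x\one=\one\otimes\one$. Hence there is a module map $s$ from $W_q(L_+)$ to the tensor product with $s(\one)=\one\otimes\one$. The composite $\psi_Cs$ fixes $\one$, so it is the identity.

(3) Irreducibility follows from Lemmas \ref{lem:irr} and \ref{lem:corr}(c). We show that $s$ is onto. The tensor product is generated over $A(\Sigma_+)$ by the vectors $\one\otimes b_x$. If $(x,y)\in L_C$, then $\one\otimes b_x=s(b_y)$. Now let $x\notin L_-+D_C$. By Lemma \ref{lem:corr}(c), there is
\[ k\in(L_-+D_C)^\perp=\{k\in L_-\mid(k,0)\in L_C\} \]
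with $k.x\neq0$. By \eqref{eq:nondeg}, after replacing $k$ by a multiple we have $q^{2k.x}\neq1$. Then
\[ \one\otimes b_x=\one e_k\otimes b_x=\one\otimes e_kb_x=q^{2k.x}\,\one\otimes b_x, \]
so $\one\otimes b_x=0$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:sum}}]
On the summand $W_q(L)$, let $V_C$ be the map $F_C:W_q(L)\to W_q(L_C.L)$. The target is a summand of $V(\Sigma_+)$ by Lemma \ref{lem:corr}(c). Functoriality is that of $F$, and $V_C\neq0$ because $F_C(\one)=\one$. The lax monoidal structure consists of the inclusions $W_q(L)\otimes W_q(L')\cong W_q(L\oplus L')\subset V(\Sigma\natural\Sigma')$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:compare}}]
(1) We work over $\Z_p$. If $y\in L'$, then by \eqref{eq:basic} the vector $b_y\in W_q(L_+)$ depends only on $y$ modulo $L'\cap L_+$. The sum defining $T(\one)$ is fixed by $L'$, and its coefficient of $\one$ is $1$. So $T$ is a nonzero map between irreducible modules, hence an isomorphism.

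Write $C=C_n\circ\dots\circ C_1$, where each $C_j:\Sigma_{j-1}\to\Sigma_j$ is a mapping cylinder or the trace of a handle of index $1$ or $2$, and all $\Sigma_j$ are connected. Choose any integral Lagrangians on the intermediate surfaces. Each $C_j$ has a left or a right inverse, so $Z(C_j)\neq0$ by (Z2).

Each $Z(C_j)$ is also an intertwiner. Indeed, by Lemma \ref{lem:corr}(a), the pairs $(x,y)\in L_{C_j}$ with $Z(C_j)e_x=e_yZ(C_j)$ form a subgroup. The group $L_{C_j}$ is generated by pairs of simple curves that are parallel in $C_j$, together with the attaching or belt circle of the handle paired with $0$. That circle bounds a disc in $C_j$ compatible with its framing. So (Z1) and (Z3) give the relation on all generators.

Put $L'_0=L_-$ and $L'_j=L_{C_j}.L'_{j-1}$. We construct module isomorphisms $T_j:W_q(L'_j)\to Z(\Sigma_j)$, starting from the identity $T_0$. The map $Z(C_j)T_{j-1}$ is a nonzero intertwiner. By \eqref{eq:univ} and Theorem \ref{thm:main}(3), it equals $T_jF_{C_j}$ for a nonzero module map $T_j$, which is an isomorphism by irreducibility.

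By (Z2) and functoriality of $F$, the map $Z(C)$ is a nonzero multiple of $T_nF_C$. By Schur's lemma it is a nonzero multiple of $TF_C$. The coefficient of $\one$ in $TF_C(\one)$ is $1$, so (Z3) identifies the multiple.

(2) Let $\Gamma$ be the quotient of $H_1(C,\Z)$ by $i_-L_-+i_+H_1(\Sigma_+,\Z)$.

Suppose that the class of $x$ has finite order $n$ in $\Gamma$. Then $(nx+l,y_0)\in L_C$ for some integral classes $l\in L_-$ and $y_0$. Over any $R$ in which $n$ is invertible, \eqref{eq:basic} gives
\[ F_C(b_x)=q^{(x.l)/n}\,b_{y_0/n}. \]
Otherwise some homomorphism $\Gamma\to\Z$ takes a value $n>0$ on $x$. After tensoring with $R$, it vanishes on the image of $L_-+D_C$. So $F_C(b_x)=0$ over any $R$ in which $n$ is invertible.

Let $d$ be the index in $L_+$ of the integral module $L_C.L_-$. It is finite by hypothesis. Take $N=2nd$. For $p$ prime to $N$, the isotropic module $L'$ contains the reduction of $L_+$, and therefore equals it. Thus $T$ is the identity, and (1) gives the claim.
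\end{proof}

Before the next proof we fix some notation. Every integral Lagrangian $L$ is spanned by half of a symplectic basis, and so by the meridians of a handlebody. Choose one, and regard it either as a cobordism $H_L:D^2\to\Sigma$ or as a cobordism $H^L:\Sigma\to D^2$. The first is a morphism of $\CobL$ to $(\Sigma,L)$. The second is a morphism from $(\Sigma,L_0)$ for \emph{every} Lagrangian $L_0$. For a Schr\"odinger functor $G$, put $v_L=G_{H_L}(1)$ and $\phi_L=G_{H^L}$. The definition gives
\begin{equation}\label{eq:vac}
e_xv_L=v_L\quad\text{and}\quad\phi_Le_x=\phi_L\quad(x\in L),\qquad\phi_L(v_{L_0})\neq0 .
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{thm:sharp}}]
(1) Choose a symplectic basis $m_i,l_i$ with $m_i.l_i=1$ such that the $m_i$ span $L$. Let $U_0\subset G(\Sigma,L)$ be the subspace fixed by $L$. It contains $v_L\neq0$. Let $p'$ be the order of $q^2$. For $x=\sum k_il_i$ with $0\leq k_i<p'$, the operator $e_{m_i}$ acts on $e_xU_0$ by $q^{2k_i}$. These subspaces are therefore independent, and
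\[ \dim G(\Sigma,L)\geq p'^{\,g}\dim U_0 . \]
This proves the bound if $p$ is odd or infinite.

Let $p=2p'$. The elements $z_i=e_{p'l_i}$ are central, so they preserve $U_0$. For $\epsilon\in\{\pm1\}^g$, let $L_\epsilon$ be the Lagrangian spanned by the classes
\[ \gamma_i=l_i\ \text{ if }\epsilon_i=1,\qquad\gamma_i=m_i+p'l_i\ \text{ if }\epsilon_i=-1 . \]
Since $e_{m_i+p'l_i}=-z_ie_{m_i}$, we deduce from \eqref{eq:vac} that
\begin{equation}\label{eq:signs}
\phi_{L_\epsilon}(z_iw)=\epsilon_i\,\phi_{L_\epsilon}(w)\qquad(w\in U_0).
\end{equation}
These $2^g$ functionals are nonzero on $U_0$ and have distinct joint eigenvalues. Hence $\dim U_0\geq2^g$, and the bound follows.

The bound is attained by the restriction of $F$ to $\CobL$, in the cyclic case if $p$ is finite and in the integral case otherwise.

(2) \emph{The category $\CobL$.} For $p$ odd or infinite, the functor just mentioned is irreducible by Lemma \ref{lem:irr}. For $p$ even, take $g=1$. The image of $z_1-1$ is a submodule of $G(\Sigma,L)$. It is proper, because $\phi_{\Z l_1}$ vanishes on it. It is nonzero by \eqref{eq:signs} with $\epsilon=-1$. So $G$ is not irreducible.

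\emph{The category $\CobL_\Q$.} For odd $p$, the abelian TQFT is an irreducible Schr\"odinger functor, by (Z2), (Z3) and Theorem \ref{thm:compare}(1). Even $p$ is excluded by restriction to $\CobL$.

Suppose that $p=\infty$ and $G$ is irreducible. By \eqref{eq:vac} and Lemma \ref{lem:irr}, we may identify $G(\Sigma,L)$ with the integral module $W_q(L)$, so that $v_L=\one$. Take $g=2$ and $L=\Z m_1\oplus\Z m_2$. The classes
\[ \gamma_1=m_1+2l_2,\qquad\gamma_2=m_2+2l_1 \]
span a Lagrangian, so they are represented by the curves of a cut system. Let $C:\Sigma\to D^2$ attach 2-handles along both curves. It factors through the cobordism $C_1$ that attaches only the first handle.

The outgoing surface of $C_1$ has homology $\gamma_1^\perp/\Z\gamma_1$, and $L_{C_1}=\{(x,\bar x)\mid x\in\gamma_1^\perp\}$. This homology has basis $\bar l_2,\bar\gamma_2$, and $\bar m_1=-2\bar l_2$. Since $L\cap\gamma_1^\perp=\Z m_1$, the outgoing Lagrangian in $\CobL_\Q$ is $L_1=\Z\bar l_2$. By \eqref{eq:basic}, the operator $e_{\bar m_1}$ is diagonal on $W_q(L_1)$ with eigenvalues $q^{4k}$, $k\in\Z$, and its fixed vectors are the multiples of $\one$.

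Now $e_{m_1}b_{l_1}=q^2b_{l_1}$, and $q^2$ is not among these eigenvalues. Hence $G_{C_1}(b_{l_1})=0$. On the other hand, $G_{C_1}(\one)$ is fixed by $e_{\bar m_1}$, so it is a multiple of $\one$. Hence $G_{C_1}(b_{l_2})=e_{\bar l_2}G_{C_1}(\one)=G_{C_1}(\one)$. We obtain
\[ G_C(b_{l_1})=0,\qquad G_C(b_{l_2})=G_C(\one). \]
Attaching the handles in the other order exchanges the indices, and gives $G_C(b_{l_2})=0$. So $G_{C\circ H_L}(1)=G_C(\one)=0$, a contradiction.

\emph{The category $\Cob$.} If $p\equiv1\pmod4$, choose a Lagrangian for every surface and use (Z4). The resulting functor is irreducible. Its maps are nonzero intertwiners, since changing the square root only rescales the maps of Theorem \ref{thm:compare}(1).

Conversely, let $G$ be irreducible on $\Cob$. By the previous case, $p$ is finite and odd. Take $g=1$, and put $v=v_{\Z m}$ and $\phi=\phi_{\Z l}$. Two solid tori whose meridians meet once compose to the identity of $D^2$, so $\phi(v)=1$. The image of the central element $e_{pl}-1$ is killed by $\phi$, so it is zero by irreducibility. Thus the vectors $v_k=e_{kl}v$, $k\in\Z_p$, span $G(\Sigma)$. They are independent, having distinct eigenvalues under $e_m$. We have $\phi(v_k)=1$. The vector $v_{\Z l}$ is fixed by $e_l$, so it equals $c\sum_kv_k$ for some $c\in\C$.

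Let $\tau$ be the Dehn twist about $m$ with $\tau_*l=l+m$. It extends over $H_{\Z m}$, so $G_\tau v=v$. Therefore
\[ G_{\tau^{\pm1}}v_k=e_{k(l\pm m)}v=q^{\pm k^2}v_k. \]
The curves $l\pm m$ and $l$ meet once, so $\phi(G_{\tau^{\pm1}}v_{\Z l})=1$ for both signs. This says that $c\,\gs=c\,\bar\gs=1$. Hence $\gs$ is real, and $p\equiv1\pmod4$.

(3) For finite $p$ we use the untwisted Dijkgraaf--Witten theory of $\Z_p$ \cite{DW}. Let $G(\Sigma)$ be the algebra $A(\Sigma)$ of the cyclic case, as a left module over itself. With the notation of Lemma \ref{lem:corr}(a), set
\[ G_C(e_x)=\sum_{\alpha\in H^1(C,\Z_p),\ \alpha_-=x}e_{\alpha_+}. \]
By the Mayer--Vietoris sequence, $H^1$ of a composite is the fibre product of the groups $H^1$ of the pieces, and $H^1$ of a boundary connected sum is their direct sum. So $G$ is a monoidal functor. By Lemma \ref{lem:corr}(a), $G_C(e_x)$ is a fixed positive multiple of $\sum_{(x,y)\in L_C}e_y$, and $G_C$ is a nonzero intertwiner.

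It remains to treat the integral case with $p=\infty$ and the rational case, which we do together. On $\Cob$, all the vectors $v_L$ lie in the same module $G(\Sigma)$. By Lemma \ref{lem:irr}, $v_L$ generates a copy of $W_q(L)$. If $L'\neq L$, a class $y\in L'\setminus L$ has infinite order modulo $L$, so $e_y$ has no nonzero fixed vector in $W_q(L)$. These irreducible submodules are therefore pairwise non-isomorphic, and their sum is direct.

Suppose that $G$ is monoidal, and let $U$ be its value in genus one. The Lagrangian spanned by $m_1+m_2$ and $l_1-l_2$ gives a nonzero tensor $t\in U\otimes U$, fixed by $e_l\otimes e_{-l}$ and by $e_{rm}\otimes e_{rm}$ for all $r\in R$. The smallest subspace $U'$ with $t\in U'\otimes U$ has finite dimension $d>0$, and it is preserved by $e_l$ and all $e_{rm}$. Taking determinants in $e_{rm}e_l=q^{2r}e_le_{rm}$ gives $q^{2rd}=1$ for all $r\in R$. This contradicts \eqref{eq:nondeg}.
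\end{proof}

\section{Schr\"odinger local systems and the twisted action}\label{sec:local}

\subsection{The twisted action}
We recall the following from \cite{BPS1} and \cite[Section 4]{ABB}. For $n\geq2$, the braid group $B_n(\Sigma)$ surjects onto $\Heis(\Sigma)$, and the action of a mapping class $f$ on braids descends to an automorphism
\[ f_\Heis(k,x)=(k+\theta_f(x),f_*x),\qquad\theta_f\in\mathrm{Hom}(H_1(\Sigma,\Z),\Z). \]
Keep all points of the configuration but one fixed in a collar of the boundary. This gives a homomorphism $\varphi:\pi_1(\Sigma)\to\Heis(\Sigma)$ that lifts the Hurewicz map and satisfies $\varphi\circ f_\sharp=f_\Heis\circ\varphi$. Note that $\varphi$ sends a commutator $[\alpha,\beta]$ to $(2\,[\alpha].[\beta],0)$.

For odd $p$, the automorphism $\mathcal S_\Heis(f)$ of the cyclic module $W_q(L)$ is defined up to a scalar by
\begin{equation}\label{eq:SH}
\mathcal S_\Heis(f)\,e_x=q^{\theta_f(x)}\,e_{f_*x}\,\mathcal S_\Heis(f).
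\end{equation}

\subsection{The obstruction}
The next lemma also follows from Johnson's computation for bounding pairs \cite{Jo} and the comparison of $\theta$ with the Chillingworth class in \cite{BPS2}. We give a direct proof.

\begin{lemma}\label{lem:bp}
Let $\Sigma$ have genus $2$, and let $c$ be a nonseparating simple closed curve. There is a mapping class $f$ that becomes isotopic to the identity when $\Sigma$ is capped off by a disc, and such that $\theta_f(x)=\pm2\,c.x$ for all $x$, with a fixed sign.
\end{lemma}

\begin{proof}
Choose a curve $d$ such that $c$, $d$ and $\partial\Sigma$ bound a pair of pants $P$. The rest of the surface is a torus $S$ with two holes. Orient $c$ and $d$ as $\partial S$. Let $f$ be the product of the right twist about $c$ and the left twist about $d$. The two curves are isotopic in the capped surface, so $f$ is isotopic to the identity there. In particular, $f_*$ is the identity.

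Consider a loop $\xi$ that goes through $P$ to $c$, travels in $S$, and returns the same way. Then $f_\sharp\xi$ is the conjugate of $\xi$ by a loop homologous to $\pm c$. Since $c.[\xi]=0$, we get $\varphi(f_\sharp\xi)=\varphi(\xi)$. Such loops span $c^\perp$, so $\theta_f$ vanishes on $c^\perp$.

Now let $\xi$ cross $S$ once, along an embedded arc $\sigma$ from $c$ to $d$. The map $f$ inserts into $\xi$ one copy of $c^{\pm1}$ and one copy of $d^{\pm1}$. The signs are equal because $f_*$ is the identity. So $f_\sharp(\xi)\xi^{-1}$ is conjugate to the boundary loop of $S$ cut along $\sigma$, or to its inverse. This cut surface is a torus with one hole, whose boundary is a commutator of two loops with intersection number one. Hence $\theta_f([\xi])=\pm2$, while $c.[\xi]=\pm1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:problem}}]
Suppose that $G$ exists. Take $g=2$, and let $v=G_{H_L}(1)\in W_q(L)$. The handlebody $H_L$ has a left inverse in $\CobL$, namely the complementary handlebody in $S^3$. So $v\neq0$.

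Let $c$ and $f$ be as in Lemma \ref{lem:bp}. The mapping class $f$ preserves $L$. It extends over $H_L$, since it is isotopic to the identity on the capped surface. Composing $H_L$ with the mapping cylinder of $f$ thus gives $H_L$ again, and $\mathcal S_\Heis(f)$ preserves the line $\C v$.

Since $e_{\pm c}e_x=q^{\pm2c.x}e_xe_{\pm c}$, equation \eqref{eq:SH} and Schur's lemma show that $\mathcal S_\Heis(f)$ is a multiple of $e_{\pm c}$. Taking $c=m_1$ and $c=l_1$, we find that $v$ is an eigenvector of both $e_{m_1}$ and $e_{l_1}$. This is impossible, because $e_{m_1}e_{l_1}=q^2e_{l_1}e_{m_1}$ and $q^2\neq1$.
\end{proof}

This does not conflict with \cite{An}. The state spaces there lie in the homology of configuration spaces, and the Schr\"odinger modules serve as coefficients.

\section{Appendix}

\begin{proof}[{\bf Proof of Lemma \ref{lem:corr}}]
All homology has coefficients in $R$. We have $H_1(\partial C)=H_1(\Sigma_-)\oplus H_1(\Sigma_+)$, with the perfect intersection form
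\[ \langle(x,y),(x',y')\rangle=y.y'-x.x'. \]
The involution $(x,y)\mapsto(-x,y)$ preserves this form. It exchanges $L_C$ with the kernel $K$ of $H_1(\partial C)\to H_1(C)$.

(a) By Poincar\'e--Lefschetz duality, $K$ consists of the duals of the restrictions to $\partial C$ of classes $\alpha\in H^1(C)$. The dual of such a restriction is $(-\alpha_-,\alpha_+)$, which proves the first claim. If $(x,y)=(\alpha_-,\alpha_+)$ and $(x',y')\in L_C$, then
\[ x.x'=\alpha(i_-x')=\alpha(i_+y')=y.y'. \]

(b) The middle surface $\Sigma$ is connected, so the Mayer--Vietoris sequence gives an exact sequence
\[ H_1(\Sigma)\xrightarrow{(i_+,\,-i'_-)}H_1(C)\oplus H_1(C')\longrightarrow H_1(C'\circ C)\longrightarrow0. \]
Now $(x,z)\in L_{C'\circ C}$ means that $(i_-x,-i'_+z)$ maps to zero. By exactness, this is equivalent to $i_-x=i_+y$ and $i'_-y=i'_+z$ for some $y$. The second claim holds because $C\natural C'$ is obtained by gluing along a disc.

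(c) For $R=\Q$ or $\Z_p$, the functor $\mathrm{Hom}_R(\,\cdot\,,R)$ is an exact duality on finitely generated modules. For submodules of a module with a perfect skew form, this gives $U^{\perp\perp}=U$, and hence $(U\cap U')^\perp=U^\perp+U'^\perp$.

If $u\in K^\perp$, the functional $\langle u,\cdot\,\rangle$ factors through $H_1(\partial C)/K\subset H_1(C)$. By exactness it extends to $H_1(C)$, so it is the restriction of a class in $H^1(C)$. Thus $u\in K$. Together with (a), this gives $K^\perp=K$ and $L_C^\perp=L_C$. In particular, $k\in D_C^\perp$ if and only if $(k,0)\in L_C$.

Finally, let $L_-$ be Lagrangian and let $y\in(L_C.L_-)^\perp$. Then
\[ (0,y)\in\bigl(L_C\cap(L_-\oplus H_1(\Sigma_+))\bigr)^\perp=L_C+(L_-\oplus0). \]
So $(x,y)\in L_C$ for some $x\in L_-$, that is, $y\in L_C.L_-$. Since $L_C.L_-$ is isotropic by (a), it is Lagrangian.
\end{proof}

\begin{thebibliography}{99}

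\bibitem{An} A.~Andreev, \emph{Homological topological quantum field theories}, arXiv:2607.09601.

\bibitem{ABB} A.~Andreev, A.~Beliakova, C.~Blanchet, \emph{Abelian TQFTs and Schr\"odinger local systems}, Quantum Topol. 15 (2024), 687--719; arXiv:2306.10725.

\bibitem{BBL} A.~Beliakova, C.~Blanchet, T.~T.~Q.~L\^e, \emph{Unified quantum invariants and their refinements for homology 3-spheres with 2-torsion}, Fund. Math. 201 (2008), 217--239.

\bibitem{Bi} S.~Bigelow, \emph{A homological definition of the Jones polynomial}, Geom. Topol. Monogr. 4 (2002), 29--41.

\bibitem{BHMV} C.~Blanchet, N.~Habegger, G.~Masbaum, P.~Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology 34 (1995), 883--927.

\bibitem{BPS1} C.~Blanchet, M.~Palmer, A.~Shaukat, \emph{Heisenberg homology on surface configurations}, arXiv:2109.00515.

\bibitem{BPS2} C.~Blanchet, M.~Palmer, A.~Shaukat, \emph{Action of subgroups of the mapping class group on Heisenberg homologies}, arXiv:2306.08614.

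\bibitem{dRM} M.~De Renzi, J.~Martel, \emph{Homological construction of quantum representations of mapping class groups}, arXiv:2212.10940.

\bibitem{DW} R.~Dijkgraaf, E.~Witten, \emph{Topological gauge theories and group cohomology}, Comm. Math. Phys. 129 (1990), 393--429.

\bibitem{Ga} D.~Galviz, \emph{Equivalence of extended $U(1)$ Chern--Simons and Reshetikhin--Turaev TQFTs}, arXiv:2603.27688.

\bibitem{GeH} R.~Gelca, A.~Hamilton, \emph{The topological quantum field theory of Riemann's theta functions}, arXiv:1406.4269.

\bibitem{GU} R.~Gelca, A.~Uribe, \emph{From classical theta functions to topological quantum field theory}, in: The influence of Solomon Lefschetz in geometry and topology, Contemp. Math. 621, Amer. Math. Soc., 2014.

\bibitem{GH} S.~Gurevich, R.~Hadani, \emph{Notes on quantization of symplectic vector spaces over finite fields}, arXiv:0708.0669.

\bibitem{Jo} D.~Johnson, \emph{An abelian quotient of the mapping class group $\mathcal I_g$}, Math. Ann. 249 (1980), 225--242.

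\bibitem{La} R.~Lawrence, \emph{Homological representations of the Hecke algebra}, Comm. Math. Phys. 135 (1990), 141--191.

\bibitem{LV} G.~Lion, M.~Vergne, \emph{The Weil representation, Maslov index and theta series}, Progr. Math. 6, Birkh\"auser, 1980.

\bibitem{MOO} H.~Murakami, T.~Ohtsuki, M.~Okada, \emph{Invariants of three-manifolds derived from linking matrices of framed links}, Osaka J. Math. 29 (1992), 545--572.

\bibitem{Pr} J.~Przytycki, \emph{A $q$-analogue of the first homology group of a 3-manifold}, Contemp. Math. 214 (1998), 135--144.

\bibitem{Tu} V.~Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter Stud. Math. 18, 1994.

\end{thebibliography}

\end{document}
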